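\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent$\diamond$ {\sc Step #1}.}
\allowdisplaybreaks

\title[Unconditional well-posedness for a singular Cucker--Smale model]{Unconditional well-posedness of the kinetic Cucker--Smale model with weakly singular and matrix-valued communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

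\begin{abstract}
We study the kinetic Cucker--Smale equation whose communication matrix is the Hessian of a convex potential, with a singularity of order $|x|^{-\alpha}$. Peszek and Poyato proved that it is equivalent to a first-order Kuramoto-type equation when $\alpha\le 2/3$, and for larger $\alpha$ under a finite Riesz energy condition. We remove that condition for all $\alpha\in(0,1)$ and in all dimensions. We also drop the a priori energy and moment bounds from the notion of solution. Consequently, every initial measure with finite second moment gives rise to (i) a unique global weak solution, which satisfies (ii) the energy identity and (iii) a Wasserstein stability estimate. In one dimension the results hold for the classical model with any continuous, nonincreasing weight having an integrable singularity.
\end{abstract}

\maketitle

\section{Introduction}

Velocity alignment is a basic mechanism of collective motion, and the Cucker--Smale (CS) model \cite{CS} is its standard description. For regular communication weights, the associated kinetic equation is well posed in the space of measures \cite{HL}. For weights with an integrable singularity, agents may collide and stick together \cite{P14}. The force generated by a measure then need not be a function, and uniqueness becomes a delicate matter.

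We consider the variant with matrix-valued communication
\begin{equation}\label{sysp}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N D^2W(x_i-x_j)(v_j-v_i),\qquad x_i,v_i\in\RR^d,
\end{equation}
studied in \cite{ST,K22,PP}. Its kinetic counterpart is
\begin{equation}\label{sysk}
\partial_tf+v\cdot\nabla_xf+{\rm div}_v(\boldsymbol F[f]f)=0,\qquad
\boldsymbol F[f_t](x,v)=\int D^2W(x-x')(v'-v)\,df_t(x',v').
\end{equation}
The model case, which is the one treated by {\sc Peszek} and {\sc Poyato} \cite{PP}, is
\begin{equation}\label{model}
W(x)=\frac{|x|^{2-\alpha}}{(2-\alpha)(1-\alpha)},\qquad \phi(r)=r^{-\alpha},\qquad \alpha\in(0,1).
\end{equation}
More generally, we assume the following throughout.
\begin{enumerate}[label=(H\arabic*)]
\item The weight $\phi:(0,\infty)\to(0,\infty)$ is continuous and nonincreasing, $\phi(0+)=\infty$,
\[
\Phi(r):=\int_0^r\phi(s)\,ds<\infty\quad\text{for } r>0,\qquad \sup_{r\ge1}\frac{\phi(r)}{\phi(r+1)}<\infty .
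\]
\item The potential $W\in C^1(\RR^d)\cap C^2(\RR^d\setminus\{0\})$ is even, and for some $\Lambda,r_0>0$,
\[
0\le D^2W(x)\le\Lambda\phi(|x|)I\ \text{ for }x\ne0,\qquad D^2W(x)\ge\phi(|x|)I\ \text{ for }0<|x|\le r_0 .
\]
\end{enumerate}
For $d=1$, equation \eqref{sysk} is the classical kinetic CS equation with weight $W''$. Taking $\phi=\max\{W'',1\}$, we see that every nonnegative continuous weight that is nonincreasing in $|x|$, and unbounded but integrable at the origin, is covered.

\subsection{Main result}

Let $\rho_t$ denote the spatial marginal. Formally, the substitution $\omega=v+\nabla W*\rho_t(x)$ turns \eqref{sysk} into the Kuramoto-type equation
\begin{equation}\label{kurak}
\partial_t\mu+{\rm div}_x\big((\omega-\nabla W*\rho_t(x))\,\mu\big)=0 .
\end{equation}
As in \cite{PP}, measures are transformed by pushing forward along the mutually inverse maps
\[
\cT^{2\to1}[\rho](x,v)=(x,v+\nabla W*\rho(x)),\qquad \cT^{1\to2}[\rho](x,\omega)=(x,\omega-\nabla W*\rho(x)).
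\]
For the potential \eqref{model}, Theorem 1.1 of \cite{PP} states that the weak formulations of \eqref{sysk} and \eqref{kurak} are equivalent provided that the law $\nu_t$ of $\omega$ satisfies
\begin{equation}\label{riesz}
\sup_{t\in[0,T]}\int|\omega-\omega'|^{\frac{2-3\alpha}{1-\alpha}}\,d(\nu_t\otimes\nu_t)<\infty .
\end{equation}
This is automatic for $\alpha\le\frac23$. We show that it is never needed.

\begin{theo}[Equivalence]\label{main1}
Assume {\rm (H1)--(H2)}. Let $T>0$, $f_0\in\cP_2(\RR^{2d})$ and $\mu_0=\cT^{2\to1}[\rho_0]_\#f_0$.
\begin{enumerate}[label=(\roman*)]
\item If $\boldsymbol\mu$ is a weak solution to \eqref{kurak} with datum $\mu_0$ (Definition \ref{D1}), then $f_t=\cT^{1\to2}[\rho_t]_\#\mu_t$ is a weak solution to \eqref{sysk} with datum $f_0$ (Definition \ref{D2}).
\item If $\boldsymbol f$ is a weak solution to \eqref{sysk} with datum $f_0$, then $\mu_t=\cT^{2\to1}[\rho_t]_\#f_t$ is well defined and is a weak solution to \eqref{kurak} with datum $\mu_0$.
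\end{enumerate}
\end{theo}

\begin{theo}[Well-posedness]\label{main2}
Assume {\rm (H1)--(H2)}. For all $T>0$ and $f_0\in\cP_2(\RR^{2d})$, equation \eqref{sysk} has exactly one weak solution. It belongs to $C([0,T],\cP_2(\RR^{2d}))$ and satisfies, for all $t\in[0,T]$,
\begin{equation}\label{energy}
\int|v|^2df_t+\int_0^t\int(v-v')^\top D^2W(x-x')(v-v')\,d(f_s\otimes f_s)\,ds=\int|v|^2df_0 .
\end{equation}
For \eqref{model}, with any $\alpha\in(0,1)$, it is also the unique solution in the sense of \cite[Definition 2.2]{PP}.
\end{theo}

\begin{rem}
{\rm
(i) For $\alpha>\frac23$, condition \eqref{riesz} excludes all data with an atom, and in particular all particle solutions. For $\alpha\ge\frac{d+2}{d+3}$, that is, for $\alpha\geq\frac34$ on the line, it excludes all data. Indeed, the exponent is then at most $-d$, while any probability measure $\nu$ satisfies $(\nu\otimes\nu)\{|\omega-\omega'|\le r\}\ge c\,r^d$ for $r\le1$ and some $c>0$.

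(ii) It was left open in \cite[Remark 1.3(ii)]{PP} whether \eqref{sysk} has solutions that do not come from \eqref{kurak}. Theorem \ref{main1} shows that it has none.

(iii) In \cite{PP} an energy inequality and a moment bound are part of the definition of solution; see Remark 2.4 there. Here they are conclusions. We only require that the alignment term converge absolutely on bounded test functions (Remark \ref{good}). We do not know whether absolute convergence on compactly supported test functions would suffice.

(iv) Integrability of $\phi$ at the origin is the natural limit of the theory, since otherwise $\nabla W$ is unbounded near $0$. We make no claim about the CS model with scalar weight in dimension $d\ge2$.
}
\end{rem}

\begin{theo}[Stability]\label{main3}
Assume {\rm (H1)--(H2)} and let $\Psi(s)=s+\Phi(s)$. Any two weak solutions to \eqref{sysk} with data in $\cP_2(\RR^{2d})$ satisfy
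\[
W_2(f_t,\widetilde f_t)\le C(1+t)\,\Psi\big(\Psi(W_2(f_0,\widetilde f_0))\big),
\]
where $C$ depends only on $W$ and $\phi$. For \eqref{model}, $\Psi(\Psi(s))\le C(s+s^{(1-\alpha)^2})$.
\end{theo}

For an empirical datum, the solution is the empirical measure of the positions and velocities of the first-order particle system associated with \eqref{sysp}. Theorem \ref{main3} therefore contains the mean-field limit in $W_2$, locally uniformly in time.

\subsubsection*{Singular communication}
The weakly singular particle system was analysed by {\sc Peszek} \cite{P14,P15}. For the scalar model with $\alpha<\frac12$, {\sc Mucha} and {\sc Peszek} \cite{MP} constructed measure solutions and proved uniqueness for atomic data. In one dimension, {\sc Leslie} and {\sc Tan} \cite{LT} treat the Euler-alignment system with locally integrable weights, selecting one weak solution by an entropy condition. The recent works \cite{CCT,Sh} address low regularity in the CS model with bounded weights.

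\subsubsection*{First-order reduction}
The reduction was used for particles on the line in \cite{HKPZ}, and for regular Hessian weights by {\sc Kim} \cite{K22}. {\sc Choi} and {\sc Zhang} \cite{CZ} treat all $\alpha\in(0,1)$ on the line, with the first-order equation serving as the notion of solution. The gradient flow theory of \eqref{kurak} is developed in \cite{PP1}, and related macroscopic models are studied in \cite{CPSZ,WZ}. To our knowledge, \cite{PP} remains the strongest earlier result on the equivalence of the two weak formulations. We take from it the symmetrized formulation and the idea of testing with functions of a regularized change of variables.

\subsubsection*{Strategy}
Regularizing the change of variables produces an error term, which can be controlled by the dissipation except where the law of the new variable is very concentrated. In \cite{PP} such concentration is excluded by \eqref{riesz}. Instead, we use test functions that are affine near the points of concentration. These points move, so the test functions must depend on the solution. We obtain them by differentiating a nonlinear functional, built from the sup-convolution of a convex potential of that law. Sup-convolutions and their contact sets are classical tools for viscosity solutions \cite{LL,J}. The same argument gives both directions of Theorem \ref{main1}.

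Section \ref{sec:prelim} contains the weak formulations, and Section \ref{sec:energy} treats \eqref{kurak}. The main estimate is in Section \ref{sec:flat}, and the theorems are proved in Section \ref{sec:proof}. Appendix \ref{app} collects the properties of $W$.

\subsection*{Notation}
We write $K=\nabla W$, and $K_\eps$ for its regularization from Lemma \ref{kernel}. The space $\cP$ of probability measures carries the narrow topology, and $\cP_2$ carries the Wasserstein distance $W_2$. A prime on a function of $(x,v)$ denotes its value at $(x',v')$. A prime on a function of one real variable denotes its derivative. We set $\phi(0)=\infty$ and $0\cdot\infty=0$. Kernels such as $D^2W$ are given the value $0$ at the origin. For a curve $\boldsymbol f=(f_t)_{t\in[0,T]}$ we put $d\lambda=d(f_t\otimes f_t)\,dt$. Finally,
\[
\fg:=\phi(|x-x'|)\,|v-v'|\min\{1,|x-x'|+|v-v'|\}.
\]

\section{Preliminaries}\label{sec:prelim}

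\subsection{Weak formulations}
For a vector field $\xi=\xi(x,v)$ let
\[
\cQ_t[\xi]=\frac12\int(\xi-\xi')^\top D^2W(x-x')(v-v')\,d(f_t\otimes f_t).
\]

\begin{defi}\label{D2}
A curve $\boldsymbol f\in C([0,T],\cP(\RR^{2d}))$ is a weak solution to \eqref{sysk} with datum $f_0$ if
\begin{equation}\label{int}
\int\phi(|x-x'|)\min\{|v-v'|,|v-v'|^2\}\,d\lambda<\infty
\end{equation}
and, for all $\psi\in C_c^\infty([0,T)\times\RR^{2d})$,
\[
-\int\psi_0\,df_0=\int_0^T\Big(\int(\partial_t\psi+v\cdot\nabla_x\psi)\,df_t-\cQ_t[\nabla_v\psi_t]\Big)dt .
\]
\end{defi}

\begin{rem}[Good definition]\label{good}
{\rm
Condition \eqref{int} makes the collision set $\{x=x',\,v\ne v'\}$ $\lambda$-negligible. Since $\min\{1,r\}\phi(r)\le\Phi(1)$, the function $\fg$ lies between the integrand of \eqref{int} and twice that integrand plus $\Phi(1)$. Hence \eqref{int} is equivalent to $\fg\in L^1(\lambda)$. For bounded Lipschitz $\xi$, the integrand of $\cQ_t[\xi]$ is bounded by $C\fg$.

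Conversely, take \eqref{model} and suppose that collisions are negligible and that the integrand of $\cQ_t[\nabla\psi]$ is in $L^1(\lambda)$ for every $\psi=\psi(v)\in C_b^2$. By the closed graph theorem, its norm is at most $C\|\psi\|_{C^2_b}$. Averaging over $\psi=e^{i\kappa\cdot v}$, $|\kappa|\le1$, gives \eqref{int}.

A solution in the sense of \cite[Definition 2.2]{PP} satisfies the same identity for all $\psi\in C^1_c$ with uniformly Lipschitz $\nabla_v\psi$, has bounded second moments in $x$, and obeys
\begin{equation}\label{PPenergy}
\int|v|^2df_T+\int\phi(|x-x'|)|v-v'|^2d\lambda\le\int|v|^2df_0 .
\end{equation}
It is therefore a weak solution in our sense.
}
\end{rem}

\begin{defi}\label{D1}
A curve $\boldsymbol\mu\in C([0,T],\cP(\RR^{2d}))$ is a weak solution to \eqref{kurak} with datum $\mu_0$ if $\int_0^T\int\Phi(|x|)\,d\mu_t\,dt<\infty$ and, for all $\eta\in C_c^\infty([0,T)\times\RR^{2d})$,
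\[
-\int\eta_0\,d\mu_0=\int_0^T\int\big(\partial_t\eta+(\omega-K*\rho_t(x))\cdot\nabla_x\eta\big)\,d\mu_t\,dt .
\]
\end{defi}

\subsection{Admissible test functions}
Let $\mathcal A$ be the class of functions $\psi$ on $[0,T]\times\RR^{2d}$ with the following properties:
\begin{itemize}
\item $\psi$, $\nabla_x\psi$ and $\nabla_v\psi$ are bounded and continuous;
\item $\nabla_v\psi_t$ is Lipschitz, uniformly in $t$;
\item $\psi\in W^{1,1}(0,T;C(Q))$ for every compact $Q\subset\RR^{2d}$;
\item $\partial_t\psi+v\cdot\nabla_x\psi$ is integrable with respect to $df_t\,dt$.
\end{itemize}

\begin{lem}\label{tests}
Let $\boldsymbol f\in C([0,T],\cP(\RR^{2d}))$ satisfy \eqref{int}. Then
\begin{equation}\label{weighted}
\int_0^T\int\phi(1+|x|)\,|v|\,df_t\,dt<\infty .
\end{equation}
If, in addition, $\boldsymbol f$ is a weak solution with $f_0\in\cP_2$, then the following hold.
\begin{enumerate}[label=(\roman*)]
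\item For $\psi\in\mathcal A$ and $0\le s\le t\le T$,
\[
\Big[\int\psi_r\,df_r\Big]_{r=s}^{r=t}=\int_s^t\Big(\int(\partial_r\psi+v\cdot\nabla_x\psi)\,df_r-\cQ_r[\nabla_v\psi_r]\Big)dr .
\]
\item $\sup_t\int\Phi(|x|)\,d\rho_t<\infty$, and $(t,x)\mapsto K*\rho_t(x)$ is continuous. For compact $Q\subset\RR^d$ we have $K_\eps*\rho\in W^{1,1}(0,T;C(Q))$, with
\[
\partial_t(K_\eps*\rho_t)(x)=-\int DK_\eps(x-x')\,v'\,df_t(x',v').
\]
\end{enumerate}
\end{lem}

\begin{proof}
By tightness there is a centred ball of radius $L$ with $f_t$-measure at least $\frac12$ for all $t$. For $(x',v')$ in this ball, (H1) shows that the integrand of \eqref{int} is at least $c\,\phi(1+|x|)(|v|-L-1)_+$. This gives \eqref{weighted}.

\step{1} Proof of (i). For smooth compactly supported $\psi$, use cut-offs in time and narrow continuity. If $\psi\in\mathcal A$ has compact support in $(x,v)$, extend it constantly in time and mollify. The function and its gradients in $x,v$ converge uniformly, and the time derivative converges in $L^1_tC_{x,v}$. The integrand of $\cQ$ stays bounded by $C\fg$, so we may pass to the limit.

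For general $\psi\in\mathcal A$, multiply by $\theta(x/L^2)\theta(v/L)$, where $\theta\in C_c^\infty(\RR^d)$ equals $1$ near $0$. The $v$-gradients of the products are bounded and Lipschitz uniformly in $L\ge1$, and the additional transport term is $O(1/L)$. Let $L\to\infty$ and use dominated convergence.

\step{2} Proof of (ii). Let $g\in C^1(\RR^d)$ with $|\nabla g(x)|\le C\phi(1+|x|)$. By \eqref{weighted}, $n\tanh(g/n)\in\mathcal A$. Apply (i) with $g(x)=\Phi((1+|x|^2)^{1/2})$ and let $n\to\infty$. Fatou's lemma gives the moment bound. For general $g$, dominated convergence then gives
\[
\int g\,d\rho_t-\int g\,d\rho_s=\int_s^t\int v\cdot\nabla g\,df_r\,dr .
\]
We may take $g=K_\eps(x-\cdot)$, because $|DK_\eps(x-x')|\le C_{\eps,Q}\,\phi(1+|x'|)$ for $x\in Q$. This proves the claims on $K_\eps*\rho$. Finally, $K_\eps*\rho\to K*\rho$ uniformly.
\end{proof}

\section{Energy estimate for the first-order equation}\label{sec:energy}

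For \eqref{model}, the well-posedness of \eqref{kurak} and the dissipation bound below are known \cite{PP1,PP}. We give short proofs under (H1)--(H2), using two standard theorems.
\begin{itemize}
\item A continuous monotone map $\cB$ of a Hilbert space into itself is maximal monotone. Hence $\dot X=\omega-\cB(X)$ has a unique global Lipschitz solution for every initial value \cite{B}.
\item The superposition principle \cite{AC}: let $(\mu_t)$ be a narrowly continuous curve in $\cP(\RR^n)$ solving $\partial_t\mu+{\rm div}(u\mu)=0$, where $u$ is Borel and $\int_0^T\int\frac{|u_t(y)|}{1+|y|}\,d\mu_t\,dt<\infty$. Then the $\mu_t$ are the time marginals of a probability measure concentrated on absolutely continuous integral curves of $u$.
\end{itemize}

Let $(\Omega,\mathbb P)$ be a probability space and $H=L^2(\Omega;\RR^d)$. For $X\in H$ put $\cB(X)=(K*\rho)(X)$, where $\rho$ is the law of $X$. Since $K$ is odd and monotone, symmetrization shows that $\cB$ is monotone. The concave function $\Phi$ is subadditive and satisfies $\Phi(s)\le\Phi(\tau)(1+s/\tau)$ for $\tau>0$. With $\tau=\|X-Y\|$, Lemma \ref{kernel}(i) gives
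\begin{equation}\label{Bcont}
\|\cB(X)-\cB(Y)\|\le C\Phi(\|X-Y\|).
\end{equation}
Thus, for $X_0,\omega\in H$, there is a unique $X\in C^1([0,\infty);H)$ starting from $X_0$ with
\begin{equation}\label{ode}
V_t:=\dot X_t=\omega-\cB(X_t).
\end{equation}
The field $K*\rho_t(x)$ is jointly continuous. We may therefore choose a version of $X$ whose paths are almost surely $C^1$ solutions of $\dot X_t=\omega-K*\rho_t(X_t)$.

\begin{pro}\label{lagr}
If $(X_0,\omega)$ has law $\mu_0\in\cP_2(\RR^{2d})$, then the law $\mu_t$ of $(X_t,\omega)$ is the unique weak solution to \eqref{kurak} with datum $\mu_0$. The law $f_t=\cT^{1\to2}[\rho_t]_\#\mu_t$ of $(X_t,V_t)$ belongs to $C([0,T],\cP_2)$ and satisfies
\begin{equation}\label{diss}
\int\phi(|x-x'|)\,|v-v'|^2\,d\lambda<\infty .
\end{equation}
\end{pro}

\begin{proof}
The chain rule shows that $\boldsymbol\mu$ is a weak solution. Continuity of $\boldsymbol f$ follows from $X\in C^1([0,\infty);H)$.

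\step{1} Uniqueness. For an arbitrary weak solution we have $|K*\rho_t(x)|\le C(1+|x|+m(t))$, where $m(t)=\int\Phi(|x|)\,d\rho_t$ is integrable. The superposition principle applies to the field $(\omega-K*\rho_t(x),0)$. Take the path space as $\Omega$. Gr\"onwall's lemma gives $|X_t|\le C(1+|X_0|+|\omega|)$, so $X$ solves \eqref{ode} in $L^2(\Omega;\RR^d)$.

Let $X^c$ be the solution of \eqref{ode} on the probability space $(\RR^{2d},\mu_0)$, with the coordinate functions as data. Then $X^c_t\circ(X_0,\omega)$ solves the same Cauchy problem as $X_t$, so the two coincide. Hence $\mu_t$ is determined by $\mu_0$.

\step{2} Dissipation. Let $Z_t=X_t-X_t'$ on $\Omega\times\Omega$, and let $Y^h_t=(X_{t+h}-X_t)/h$. By \eqref{ode},
\[
\|Y^h_t\|^2+\int_0^t\int\frac{(K(Z_{s+h})-K(Z_s))\cdot(Z_{s+h}-Z_s)}{h^2}\,d(\mathbb P\otimes\mathbb P)\,ds=\|Y_0^h\|^2 .
\]
The integrand is nonnegative. Letting $h\to0$, Fatou's lemma gives
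\[
\|V_t\|^2+\int_0^t\int_{\{Z_s\ne0\}}\dot Z_s^\top D^2W(Z_s)\dot Z_s\,d(\mathbb P\otimes\mathbb P)\,ds\le\|V_0\|^2 .
\]
By (H2), this controls the part of \eqref{diss} with $0<|x-x'|\le r_0$. The part with $|x-x'|>r_0$ is controlled by $\|V_t\|\le\|V_0\|$. A $C^1$ path has at most countably many zeros with nonzero derivative, so the set $\{x=x'\}$ contributes nothing.
\end{proof}

\section{Removing the regularization}\label{sec:flat}

\subsection{An estimate for flat test functions}
The following lemma takes the place of \eqref{riesz}. It concerns a single measure, and it is uniform over the class $\cG$ of kernels defined in Appendix \ref{app}.

\begin{lem}\label{key}
For every $M\ge1$ there are $\delta_M\in(0,1)$ and $C_M$, depending only on $M$, $W$ and $\phi$, with the following property. Let $f\in\cP(\RR^{2d})$ satisfy $\int\Phi(|x|)\,df<\infty$, and let $\rho$ be its spatial marginal. Let $G\in\cG$, $|e|=1$, and put
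\[
a(x,v)=e\cdot(v+G*\rho(x)),\qquad S=\big\{k\in\RR:\ f(\{|a-k|\le s\})\le2Ms\ \text{ for all }s>0\big\}.
\]
Let $b:\RR\to[-1,1]$ be $1$-Lipschitz and constant on every closed interval disjoint from $S$. Then, for $0<\delta\le\delta_M$,
\begin{multline*}
\int_{|x-x'|\le\delta}|b(a)-b(a')|\,|v-v'|\,\phi(|x-x'|)\,d(f\otimes f)\\
\le2\int_{|x-x'|\le\delta}\fg\,d(f\otimes f)+C_M\Phi(\delta)\Big(1+\int\fg\,d(f\otimes f)\Big).
\end{multline*}
\end{lem}

\begin{proof}
We may assume that $S\neq\emptyset$ and that $D:=\int\fg\,d(f\otimes f)<\infty$. For $z=(x,v)$ and $z'=(x',v')$, write
\[
r=|x-x'|,\quad w=|v-v'|,\quad \ell=|e\cdot(G*\rho(x)-G*\rho(x'))|,\quad q=\max\{w,\ell\},
\]
and let $\sigma(z)={\rm dist}(a(z),S)$. Then $|\sigma-\sigma'|\le|a-a'|\le2q$. By Lemma \ref{kernel}(i), $\ell\le C\Phi(r)$. We will choose $\delta_M$ so that $M\Phi(\delta_M)$ is smaller than a constant depending only on $W$ and $\phi$. In particular, $\ell<1$ when $r\le\delta_M$.

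\step{1} Reduction. If $w\ge\ell$, then $|b(a)-b(a')|\le2\min\{1,w\}$, and the integrand is at most $2\fg$. If $w<\ell$ and $b(a)\ne b(a')$, then a point of $S$ lies between $a$ and $a'$. Hence $\sigma\le2\ell$, and the integrand is at most $2\ell^2\phi(r)$. For $\tau\in\{\frac12,\frac14,\dots\}$ define
\[
E_\tau(\delta)=\{r\le\delta,\ w<\ell,\ \ell\ge\tau,\ \min\{\sigma,\sigma'\}\le2\ell\},\qquad J_\tau(\delta)=\int_{E_\tau(\delta)}\ell^2\phi(r)\,d(f\otimes f).
\]
This integral is finite, since $\ell\ge\tau$ keeps $r$ away from $0$. By monotone convergence, it suffices to prove that $J_\tau(\delta)\le C_M\Phi(\delta)(1+D)$ uniformly in $\tau$.

\step{2} One dyadic level. For $h\in\{\tau,2\tau,\dots,\frac12\}$ let
\[
P_h=\{z:\sigma(z)\le8h\},\qquad m_h(z)=\int_{\{z':\,q\ge4h\}}\phi(r)\,df(z').
\]
If $z\in P_h$, pick $k\in S$ with $|a(z)-k|\le9h$. Every $z'$ with $q<4h$ satisfies $|a'-k|\le17h$. Therefore
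\begin{equation}\label{sparse}
f(\{z':q<4h\})\le34Mh\qquad\text{for }z\in P_h .
\end{equation}
Let $(z,z')\in E_\tau(\delta)$ with $h\le\ell<2h$. Then $\sigma,\sigma'\le4\ell$, so both points lie in $P_h$. By Lemma \ref{kernel}(ii), and then by \eqref{sparse} applied at $z$ and at $z'$,
\begin{align*}
h\,\phi(r)&\le C\Phi(r)\int\Big(\phi(\max\{|x-y|,r\})+\phi(\max\{|x'-y|,r\})\Big)\,d\rho(y)\\
&\le C\Phi(\delta)\big(m_h(z)+m_h(z')+68Mh\,\phi(r)\big).
\end{align*}
As $M\Phi(\delta_M)$ is small, the last term can be absorbed on the left. We obtain
\[
\ell^2\phi(r)\le C\Phi(\delta)\,h\,(m_h(z)+m_h(z')).
\]
All these pairs have $q<4h$. Integrating over them, using \eqref{sparse} once more, and summing over $h$, we get
\begin{equation}\label{JSigma}
J_\tau(\delta)\le CM\Phi(\delta)\,\Sigma_\tau,\qquad \Sigma_\tau:=\sum_hh^2\int_{P_h}m_h\,df .
\end{equation}

\step{3} Closing the estimate. If $z\in P_h$ and $q\ge4h$, then $\sigma\le2q$ and $q\ge\tau$. Moreover, $\sum_{h\le q/4}h^2\le\min\{1,q\}^2$. Hence
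\[
\Sigma_\tau\le\int_{\{q\ge\tau,\ \sigma\le2q\}}\min\{1,q\}^2\phi(r)\,d(f\otimes f)\le D+\phi(\delta_M)+J_\tau(\delta_M).
\]
The three terms on the right account, in order, for the pairs with $w\ge\ell$, the pairs with $w<\ell$ and $r>\delta_M$, and the remaining pairs. In particular, $\Sigma_\tau<\infty$. By \eqref{JSigma} and the smallness of $M\Phi(\delta_M)$, we have $J_\tau(\delta_M)\le\frac12\Sigma_\tau$. Thus $\Sigma_\tau\le2(D+\phi(\delta_M))$, and \eqref{JSigma} concludes the proof.
\end{proof}

\subsection{A family of intermediate formulations}
We call $\boldsymbol f\in C([0,T],\cP(\RR^{2d}))$ \emph{admissible} if it satisfies \eqref{int}, if $\sup_t\int\Phi(|x|)\,d\rho_t<\infty$, and if $K*\rho_t(x)$ is jointly continuous. Weak solutions to \eqref{sysk} with data in $\cP_2$ are admissible by Lemma \ref{tests}. So are the curves $\boldsymbol f$ of Proposition \ref{lagr}.

Fix an admissible curve, a unit vector $e$, and a function $\chi$ with $1\le\chi\le2$ and $\chi-\frac32\in C_c^\infty(\RR^d)$. For $G\in\{0,K,K_\eps,K-K_\eps\}$ put
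\[
a^G_t(x,v)=e\cdot(v+G*\rho_t(x)).
\]
This function is jointly continuous, because $K-K_\eps$ is bounded and uniformly continuous. For bounded Lipschitz $b:\RR\to\RR$ put
\[
\Pi_t^G[b]=\frac12\int\big(\chi(x)b(a^G_t(x,v))-\chi(x')b(a^G_t(x',v'))\big)\,e^\top(D^2W-DG)(x-x')(v-v')\,d(f_t\otimes f_t).
\]
In each of the four cases, either $a_t^G$ is Lipschitz uniformly in $t$, or $D^2W-DG$ vanishes near the origin. Thus
\begin{equation}\label{dom}
\text{the integrand of }\Pi^G_t[b]\text{ is bounded by }C_\eps(\|b\|_\infty+{\rm Lip}(b))\,\fg ,
\end{equation}
with a constant independent of $\eps$ when $G=0$ or $G=K$.

We say that $({\rm E}_G)$ holds for a function $\beta$ if, for all $0\le s\le t\le T$,
\begin{equation}\tag{${\rm E}_G$}
\Big[\int\chi\,\beta(a_r^G)\,df_r\Big]_{r=s}^{r=t}=\int_s^t\Big(\int\beta(a_r^G)\,v\cdot\nabla\chi\,df_r-\Pi_r^G[\beta']\Big)dr .
\end{equation}
The transport term is integrable by \eqref{weighted}. The case $G=0$ encodes \eqref{sysk}. The case $G=K$, in which $\Pi^K=0$, encodes \eqref{kurak}.

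\begin{pro}\label{closure}
Let $(G_\eps,G)$ be either $(K_\eps,K)$ or $(K-K_\eps,0)$. Suppose that, for all $\eps\in(0,1)$, identity $({\rm E}_{G_\eps})$ holds for every bounded $C^1$ function with bounded Lipschitz derivative. Then $({\rm E}_G)$ holds for every $\beta\in C_c^\infty(\RR)$.
\end{pro}

\begin{proof}
Fix $\beta\in C_c^\infty(\RR)$ and put $\zeta=\beta''/2$. Then
\[
\int\zeta=0,\qquad\beta(y)=\int\zeta(p)\,|y-p|\,dp .
\]
Fix $M\ge1$ and $\eps\in(0,1)$, and write $a_t=a_t^{G_\eps}$. The constants $C$ below may depend on $\beta$, $\chi$ and $\boldsymbol f$, but not on $M$ or $\eps$.

\step{1} Sup-convolution. Define
\[
U_t(k)=\int\chi\,\big(|a_t-k|-|a_t|\big)\,df_t,\qquad \widehat U_t(p)=\max_{k\in\RR}\Big(U_t(k)-\frac M2(k-p)^2\Big).
\]
The function $U_t$ is convex and $2$-Lipschitz, so $0\le\widehat U_t-U_t\le2/M$. By narrow continuity, $U_t$ depends continuously on $t$, locally uniformly in $k$.

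If $k$ is a maximizer for $p$, then
\begin{equation}\label{touch}
U_t(k+y)\le U_t(k)+M(k-p)y+\frac M2y^2\qquad\text{for all }y\in\RR .
\end{equation}
By convexity, $U_t$ is differentiable at $k$ with $U_t'(k)=M(k-p)$. In particular, $|k-p|\le2/M$. Adding \eqref{touch} for $y=2s$ and $y=-2s$, and using $\chi\ge1$, we find
\[
2s\,f_t(\{|a_t-k|\le s\})\le2\int\chi\,(2s-|a_t-k|)_+\,df_t\le4Ms^2 .
\]
So every maximizer belongs to the set $S$ of Lemma \ref{key} associated with $f_t$ and $G_\eps$.

Let $k_1,k_2$ be maximizers for $p_1<p_2$. Adding the two optimality inequalities gives $k_1\le k_2$. Then $U_t'(k_1)\le U_t'(k_2)$, which means that
\begin{equation}\label{expand}
k_2-k_1\ge p_2-p_1 .
\end{equation}
Let $k_t(p)$ be the smallest maximizer. It is increasing in $p$, and by \eqref{expand} it is the only maximizer for all but countably many $p$. For every $p$ with a unique maximizer at time $t$, we have $k_s(p)\to k_t(p)$ as $s\to t$.

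\step{2} The test functions. For $s,t\in[0,T]$ define
\[
\beta_{s,t}(y)=\int\zeta^+(p)\,|y-k_t(p)|\,dp-\int\zeta^-(p)\,|y-k_s(p)|\,dp,\qquad\beta_t=\beta_{t,t}.
\]
The derivative $\beta'_{s,t}$ is given by the same formula with ${\rm sgn}(\cdot)$ in place of $|\cdot|$. By \eqref{expand}, the preimage under $k_t$ of an interval has measure at most the length of that interval. Together with $|k_t(p)-p|\le2/M$, this gives
\begin{equation}\label{beta}
\|\beta_{s,t}-\beta\|_\infty+\|\beta_{s,t}'-\beta'\|_\infty\le\frac CM,\qquad \|\beta'_{s,t}\|_\infty+{\rm Lip}(\beta_{s,t}')\le C .
\end{equation}
In particular, $({\rm E}_{G_\eps})$ holds for $\beta_{s,t}$. The function $\beta_t'$ is constant on every closed interval that contains no point $k_t(p)$. So Lemma \ref{key} applies to $b=\beta_t'/C$ and $f=f_t$.

As $s,t\to r$, dominated convergence gives $\beta_{s,t}\to\beta_r$ and $\beta_{s,t}'\to\beta_r'$ at every point $y$. For the derivative we use that $k_r(p)=y$ for at most one $p$.

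\step{3} A chain rule. Put $F(t)=\int\zeta(p)\,\widehat U_t(p)\,dp$. By the definition of the maximum,
\[
(U_t-U_s)(k_s(p))\le\widehat U_t(p)-\widehat U_s(p)\le(U_t-U_s)(k_t(p)).
\]
Integrate the upper bound against $\zeta^+$ and the lower bound against $\zeta^-$. Since $\int\zeta=0$, we get
\[
F(t)-F(s)\le\Big[\int\chi\,\beta_{s,t}(a_r)\,df_r\Big]_{r=s}^{r=t}.
\]
Apply this inequality and $({\rm E}_{G_\eps})$ on each interval of a partition of $[s,t]$. Sum, and let the mesh tend to zero. By Step 2, \eqref{dom} and dominated convergence,
\begin{equation}\label{chain}
F(t)-F(s)\le\int_s^t\Big(\int\beta_r(a_r)\,v\cdot\nabla\chi\,df_r-\Pi_r^{G_\eps}[\beta_r']\Big)dr .
\end{equation}

\step{4} Passage to the limit. We have $\int\zeta U_t\,dp=\int\chi\beta(a_t)\,df_t$ and $|a_t-a_t^G|\le C\Phi(\eps)$. Hence the left-hand side and the transport term in \eqref{chain} differ from their counterparts in $({\rm E}_G)$ by at most $C(M^{-1}+\Phi(\eps))$.

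To compare $\Pi_r^{G_\eps}[\beta_r']$ with $\Pi_r^G[\beta']$, take $\eps<\delta\le\delta_M$ and split both integrals at $|x-x'|=\delta$.

On $\{|x-x'|\le\delta\}$, we have $|D^2W-DG_\eps|\le C\phi$ and $|\chi(x)-\chi(x')|\,|v-v'|\,\phi\le C\fg$. We use Lemma \ref{key} for the first integral and \eqref{dom} for the second. After integration in time, the total contribution is at most
\begin{equation}\label{near}
C\int_{|x-x'|\le\delta}\fg\,d\lambda+CC_M\Phi(\delta)\Big(T+\int\fg\,d\lambda\Big).
\end{equation}

On $\{|x-x'|>\delta\}$, both kernels vanish if $G=K$, and both equal $D^2W$ if $G=0$. In the latter case we first replace $a_r$ by $e\cdot v$, and then $\beta_r'$ by $\beta'$. By \eqref{beta}, the function $\chi(x)(\beta_r'-\beta')(e\cdot v)$ is bounded by $C/M$ and is $C$-Lipschitz. The total error is therefore at most
\begin{equation}\label{far}
\frac{C\Phi(\eps)}{\delta}\int\fg\,d\lambda+C\int\phi(|x-x'|)\,|v-v'|\min\Big\{\frac1M,|x-x'|+|v-v'|\Big\}\,d\lambda .
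\end{equation}

Now let $\eps\to0$, then $\delta\to0$, and finally $M\to\infty$. Recall that $\fg\in L^1(\lambda)$, and that $\fg=0$ $\lambda$-a.e.\ on $\{x=x'\}$. So \eqref{near} and \eqref{far} tend to zero. We obtain $({\rm E}_G)$ with $\le$ in place of equality. Replacing $\beta$ by $-\beta$ gives the opposite inequality.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We first record that the special test functions of Section \ref{sec:flat} are enough.

\begin{lem}\label{fourier}
Let $\boldsymbol f$ be admissible. If $({\rm E}_0)$ holds for all $e$, $\chi$ and $\beta\in C_c^\infty(\RR)$, then $\boldsymbol f$ is a weak solution to \eqref{sysk}. If the same is true of $({\rm E}_K)$, then $\mu_t=\cT^{2\to1}[\rho_t]_\#f_t$ is a weak solution to \eqref{kurak}.
\end{lem}

\begin{proof}
By linearity, the identities extend to all $\chi\in C_c^\infty(\RR^d)$. By cut-off and dominated convergence, they extend to $\beta(y)=e^{icy}$, $c\in\RR$.

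For $G=0$, this is the identity of Lemma \ref{tests}(i) for $\psi=\chi(x)e^{i\kappa\cdot v}$, $\kappa\in\RR^d$. The integrand of $\cQ$ is then bounded by $C(1+|\kappa|)^2\|\chi\|_{C^1}\fg$. Fourier inversion in $v$ and Fubini's theorem give the identity for all $\psi\in C_c^\infty(\RR^{2d})$. Time-dependent test functions follow by density of linear combinations of products $\tau(t)\psi(x,v)$.

For $G=K$ the argument is the same, with Fourier inversion in $\omega$. The moment bound and the narrow continuity of $\boldsymbol\mu$ follow from admissibility.
\end{proof}

\subsection{From the first-order equation to the alignment dynamics}

\begin{proof}[Proof of Theorem \ref{main1}(i)]
By Proposition \ref{lagr}, $f_t$ is the law of $(X_t,V_t)$, and $\boldsymbol f$ is admissible. Let $G_\eps=K-K_\eps$. Along trajectories,
\[
a_t^{G_\eps}(X_t,V_t)=e\cdot\big(\omega-K_\eps*\rho_t(X_t)\big).
\]
Since $DK_\eps$ is bounded and continuous, the time derivative of this quantity is
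\[
-\int e^\top DK_\eps(X_t-x')(V_t-v')\,df_t(x',v').
\]
Differentiate $\chi(X_t)\beta(a_t^{G_\eps})$, integrate over $\Omega$, and symmetrize using the evenness of $DK_\eps=D^2W-DG_\eps$. This gives $({\rm E}_{G_\eps})$ for every bounded $\beta$ with bounded Lipschitz derivative. Proposition \ref{closure} yields $({\rm E}_0)$, and Lemma \ref{fourier} concludes the proof.
\end{proof}

\subsection{From the alignment dynamics to the first-order equation}

\begin{proof}[Proof of Theorem \ref{main1}(ii)]
By Lemma \ref{tests}, $\boldsymbol f$ is admissible. Let $\beta$ be bounded with bounded Lipschitz derivative, and put $\psi=\chi(x)\beta(a_t^{K_\eps}(x,v))$. By Lemma \ref{tests}(ii),
\[
\partial_t\psi+v\cdot\nabla_x\psi=\beta(a_t^{K_\eps})\,v\cdot\nabla\chi+\chi\,\beta'(a_t^{K_\eps})\int e^\top DK_\eps(x-x')(v-v')\,df_t(x',v').
\]
This is integrable, by \eqref{weighted} and the bound $|DK_\eps(x-x')(v-v')|\le C\fg/\eps$. The remaining conditions defining $\mathcal A$ follow from Lemma \ref{tests}(ii) and the boundedness and continuity of $DK_\eps$.

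Insert $\psi$ in Lemma \ref{tests}(i), symmetrize the last term above, and combine it with $\cQ_t[\nabla_v\psi_t]$. The result is $({\rm E}_{K_\eps})$. Proposition \ref{closure} yields $({\rm E}_K)$, and Lemma \ref{fourier} concludes the proof.
\end{proof}

\subsection{Proofs of Theorems \ref{main2} and \ref{main3}}

\begin{proof}[Proof of Theorem \ref{main2}]
Since $K$ grows at most linearly, $\mu_0\in\cP_2$. Existence, uniqueness and continuity in $\cP_2$ follow from Theorem \ref{main1} and Proposition \ref{lagr}.

For \eqref{energy}, apply Lemma \ref{tests}(i) to $\psi=|v|^2\theta(v/L)$, with $\theta$ as in the proof of that lemma. The Hessian of $\psi$ is bounded uniformly in $L$. So the integrand of $\cQ$ is bounded by $C\phi(|x-x'|)|v-v'|^2$, which is integrable by \eqref{diss}. Let $L\to\infty$.

For \eqref{model} we have $D^2W(x)\ge\phi(|x|)I$ for all $x\neq0$, so \eqref{energy} implies \eqref{PPenergy}. The test functions used in \cite{PP} belong to $\mathcal A$. Hence $\boldsymbol f$ is a solution in the sense of \cite{PP}, and by Remark \ref{good} it is the only one.
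\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $s=W_2(f_0,\widetilde f_0)$. Realize an optimal coupling by random variables $(X_0,V_0)$ and $(\widetilde X_0,\widetilde V_0)$. Solve \eqref{ode} with $\omega=V_0+\cB(X_0)$ and with $\widetilde\omega=\widetilde V_0+\cB(\widetilde X_0)$. By uniqueness, $f_t$ and $\widetilde f_t$ are the laws of $(X_t,V_t)$ and $(\widetilde X_t,\widetilde V_t)$. Monotonicity and \eqref{Bcont} give
\begin{gather*}
\|\omega-\widetilde\omega\|\le C\Psi(s),\qquad\|X_t-\widetilde X_t\|\le s+t\|\omega-\widetilde\omega\|,\\
\|V_t-\widetilde V_t\|\le\|\omega-\widetilde\omega\|+C\Phi(\|X_t-\widetilde X_t\|).
\end{gather*}
The claim follows, because $\Psi(cs)\le c\Psi(s)$ for $c\ge1$.
\end{proof}

\appendix

\section{Properties of the potential}\label{app}

Let $\cG$ be the class of odd continuous maps $G:\RR^d\to\RR^d$ that are $C^1$ away from the origin and satisfy $|DG(y)|\le\Lambda_1\phi(|y|)$. The constant $\Lambda_1$ is a multiple of $\Lambda$, chosen large enough for (iii) below to hold.

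\begin{lem}\label{kernel}
The map $K$ is odd and monotone. For $G\in\cG$ and $r=|y-\bar y|>0$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $|G(y)-G(\bar y)|\le C\Phi(r)$.
\item $\phi(r)\,|G(y)-G(\bar y)|\le C\Phi(r)\big(\phi(\max\{|y|,r\})+\phi(\max\{|\bar y|,r\})\big)$.
\item For $\eps\in(0,1)$ there is $K_\eps\in C^1(\RR^d;\RR^d)$ such that $K,K_\eps,K-K_\eps\in\cG$ and
\[
DK_\eps(y)=0\ \text{ if }|y|\le\eps/2,\qquad DK_\eps(y)=D^2W(y)\ \text{ if }|y|\ge\eps,\qquad\|K-K_\eps\|_\infty\le C\Phi(\eps).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Oddness and monotonicity follow from (H2).

(i) Parametrize the segment from $y$ to $\bar y$ by arclength $s\in[0,r]$. The distance to the origin is at least $|s-s_0|$ for some $s_0\in[0,r]$, and $\int_0^r\phi(|s-s_0|)\,ds\le2\Phi(r)$.

(ii) We may assume that $|y|\le|\bar y|$. If $|y|\le r$, use (i). If $|y|>r$, join $\bar y$ radially to the sphere of radius $|y|$, and continue to $y$ along a shortest arc on this sphere. For $d=1$ the arc is trivial, since the two points have the same sign. The path has length at most $(1+\frac\pi2)r$ and stays outside the open ball of radius $|y|$. Thus $|G(y)-G(\bar y)|\le Cr\phi(|y|)$, and we conclude with $r\phi(r)\le\Phi(r)$.

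(iii) Let $\vartheta$ be smooth, with $0\le\vartheta\le1$, $\vartheta=0$ on $[0,\frac12]$ and $\vartheta=1$ on $[1,\infty)$. For $d=1$ take
\[
K_\eps(y)=\int_0^y\vartheta(|s|/\eps)\,W''(s)\,ds .
\]
For $d\ge2$, integration along a half circle gives $|K(y)|=\frac12|K(y)-K(-y)|\le\frac\pi2\Lambda|y|\phi(|y|)$. We may therefore take $K_\eps(y)=\vartheta(|y|/\eps)K(y)$.
\end{proof}

\end{document}
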